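\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title[Stochastic nutrient-plankton dynamics]{A short proof of the classification of stochastic nutrient-plankton dynamics}
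\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hening, Hieu, Nguyen and Nguyen showed that two invasion rates decide the long term behavior of a stochastic nutrient-phytoplankton-zooplankton model. We give a short proof of their classification. Both extinction regimes follow from one change of measure, which switches off the feedback of the rare species, and a zero-one law. Coexistence follows from a drift inequality at a single deterministic time. The proof removes a monotonicity hypothesis and enlarges the range of polynomial convergence rates.
\end{abstract}
\maketitle

\section{Introduction}

At the base of an aquatic food web, phytoplankton take up a dissolved nutrient and are grazed by zooplankton, and part of the dead biomass returns to the nutrient pool. Ruan \cite{R93} analyzed deterministic models of this cycle, and Yu, Yuan and Zhang \cite{YYZ19} gave sufficient conditions for extinction and persistence under environmental noise. The sharp result is due to Hening, Hieu, Nguyen and Nguyen \cite{HHNN}: the signs of two numbers $\lambda_1,\lambda_2$ determine which plankton species survive.

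The model has no intraspecific competition, so the theory of \cite{HN18} does not apply to it. The main obstacle identified in \cite{HHNN} is almost sure extinction, which is proved there by coupling on an infinite time interval. General extinction criteria have since been found by F\"oldes and Stacy \cite{FS24}, and simplified and extended by Nguyen and Nguyen \cite{NN26}.

This paper proves the whole classification by a more direct route. Apart from textbook probability, we use only the classical ergodic properties of nondegenerate diffusions and the Jarner--Roberts theorem on Markov chains. No result from \cite{HHNN}, and no general persistence or extinction theorem, is assumed.

Section \ref{s:setup} states the results, and Section \ref{s:sketch} outlines the argument and its relation to earlier work. Section \ref{s:basic} treats moments and invariant measures, Section \ref{s:ext} extinction, and Section \ref{s:pers} coexistence.

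\subsection{Mathematical setup and results}\label{s:setup}

The densities $\BS=(X,Y,Z)=(S_1,S_2,S_3)$ of nutrient, phytoplankton and zooplankton solve
\begin{equation}\label{main}
\begin{aligned}
dX&=[\Lambda-F_1(X,Y)XY-\alpha_1X+\alpha_4Y+\alpha_5Z]\,dt+\sigma_1X\,dW_1,\\
dY&=[F_1(X,Y)XY-F_2(Y,Z)YZ-\alpha_2Y]\,dt+\sigma_2Y\,dW_2,\\
dZ&=[F_2(Y,Z)YZ-\alpha_3Z]\,dt+\sigma_3Z\,dW_3,
\end{aligned}
\end{equation}
where $W=(W_1,W_2,W_3)$ is a standard Brownian motion on $(\Omega,\F,(\F_t),\PP)$. The initial point is $\bs=(x,y,z)=(s_1,s_2,s_3)\in\R^3_+=[0,\infty)^3$. We write $\PP_\bs$ for the law of the solution, $P_t$ for its semigroup, $\op$ for its generator, and $\nu(\varphi)=\int\varphi\,d\nu$. The letters $C,c$ denote positive constants that do not depend on the initial point and may change from line to line.

\begin{asp}\label{asp}
Throughout the paper:
\begin{enumerate}
\item $\Lambda,\alpha_1>0$, $0\le\alpha_4<\alpha_2$, $0\le\alpha_5<\alpha_3$ and $\sigma_1\sigma_2\sigma_3\ne0$.
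\item For $i=1,2$, the function $F_i$ is Borel, $|F_i|\le L$, and $F_i(u,v)u$ is $L$-Lipschitz on $\R^2_+$.
\end{enumerate}
\end{asp}

\begin{rem}
Nondegeneracy of the noise is not listed in \cite[Assumption 1.1]{HHNN}, but the proofs there rely on it. That assumption also requires $F_1(u,0)u$ to be nondecreasing, which we do not need.
\end{rem}

Set
\[
U(\bs)=1+x+y+z,\qquad \alpha_*=\min\{\alpha_1,\alpha_2-\alpha_4,\alpha_3-\alpha_5\},\qquad
\sigma_*=\max_i|\sigma_i|,
\]
and let $q_*=1+2\alpha_*/\sigma_*^2$ and $\beta_i=\alpha_i+\sigma_i^2/2$. We begin with well-posedness and a moment bound.

\begin{thm}\label{thm1}
For each $\bs\in\R^3_+$, \eqref{main} has a unique global strong solution. Almost surely $X(t)>0$ for $t>0$, and each of $Y,Z$ is either always positive or always zero. The process is Markov, and $\BS(t)$ is continuous in probability as a function of $\bs$. For each $1\le q<q_*$ there are $\kappa,C>0$ such that
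\begin{equation}\label{mom}
P_tU^q\le e^{-\kappa t}U^q+C,\qquad t\ge0.
\end{equation}
\end{thm}

When $y=z=0$, the nutrient has a unique invariant probability measure $\mu_1$ on $(0,\infty)$; see Section \ref{s:basic}. The invasion rate of the phytoplankton is
\[
\lambda_1=\int F_1(x,0)x\,\mu_1(dx)-\beta_2.
\]

\begin{thm}\label{thm2}
Let $\lambda_1<0$ and $\bs\in(0,\infty)^3$. Then almost surely
\[
\lim_{t\to\infty}\frac{\ln Y(t)}t=\lambda_1,\qquad
\lim_{t\to\infty}\frac{\ln Z(t)}t=-\alpha_3-\frac{\sigma_3^2}2.
\]
Moreover, the law of $X(t)$ converges to $\mu_1$ in total variation.
\end{thm}

\begin{prop}\label{prop1}
If $\lambda_1>0$, the process $(X,Y)$ obtained by taking $z=0$ has exactly one invariant probability measure $\mu_{12}$ on $(0,\infty)^2$.
\end{prop}

In that case the invasion rate of the zooplankton is
\begin{equation}\label{lambda2}
\lambda_2=\int F_2(y,0)y\,\mu_{12}(dx\,dy)-\beta_3.
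\end{equation}
(The integrand is misprinted in the displayed definition in \cite{HHNN}; \eqref{lambda2} is the quantity used in the extinction proof there.) Let $\Pi_t=\frac1t\int_0^t\delta_{\BS(r)}\,dr$ be the random occupation measure.

\begin{thm}\label{thm3}
Let $\lambda_1>0>\lambda_2$ and $\bs\in(0,\infty)^3$. Then almost surely
\[
\lim_{t\to\infty}\frac{\ln Z(t)}t=\lambda_2\qquad\text{and}\qquad \Pi_t\to\mu_{12}\otimes\delta_0\ \text{ weakly}.
\]
Moreover, the law of $(X(t),Y(t))$ converges to $\mu_{12}$ in total variation.
\end{thm}

\begin{thm}\label{thm4}
Let $\lambda_1>0$ and $\lambda_2>0$. Then $\BS$ has exactly one invariant probability measure $\mu^\circ$ on $(0,\infty)^3$, and for all $\bs\in(0,\infty)^3$ and $1\le q<q_*$,
\[
\lim_{t\to\infty}t^{q-1}\|P_t(\bs,\cdot)-\mu^\circ\|_{TV}=0.
\]
\end{thm}

Here $\|\mu\|_{TV}=\sup_{|\varphi|\le1}|\mu(\varphi)|$. The table collects the three regimes. As in \cite{HHNN}, the critical cases $\lambda_1=0$ and $\lambda_2=0$ are not considered.

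\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Regime & Surviving plankton & Limit law of $\BS(t)$ & Result\\ \hline
$\lambda_1<0$ & none & $\mu_1\otimes\delta_0\otimes\delta_0$ & Theorem \ref{thm2}\\ \hline
$\lambda_1>0>\lambda_2$ & phytoplankton & $\mu_{12}\otimes\delta_0$ & Theorem \ref{thm3}\\ \hline
$\lambda_1>0,\ \lambda_2>0$ & both & $\mu^\circ$ & Theorem \ref{thm4}\\ \hline
\end{tabular}
\end{center}

\begin{rem}
Theorems \ref{thm2}--\ref{thm4} contain the theorems with the same numbers in \cite{HHNN}. The rate there is obtained for $q<q_0$, where $q_0<2$ and $q_0\le1+\alpha_*/(3\sigma_*^2)<q_*$. Our proof of the rate applies to any $q>1$ for which \eqref{mom} holds.
\end{rem}

\subsection{Sketch of proof and comparison with earlier approaches}\label{s:sketch}

Consider an auxiliary process in which the resident species evolve as if the rare ones were absent, while the rare ones solve their linearized equations. Its behavior can be read off from the ergodic theorem. If the invasion rates are negative, the feedback terms that were dropped decay exponentially, so they are square integrable over $[0,\infty)$. Girsanov's theorem then shows that the true process behaves in the same way with probability at least $1/3$, provided the rare species start small enough. We do not need to know how ``small enough'' depends on the residents, because Baire's theorem gives uniformity on some open set. The extinction probability is then bounded below on the whole open orthant, and L\'evy's zero-one law makes it equal to one.

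Girsanov's theorem is already used in \cite{HHNN}. There it removes a control term from a five-dimensional coupled system, which calls for negative moments of the boundary process and weighted estimates on the distance between two solutions. The case $\lambda_1<0$ has a separate proof by comparison. All of these steps disappear here. Keeping the noisy coordinates identical and paying only for the contracting ones is an idea from the ergodic theory of stochastic PDEs \cite{EMS01}.

The criteria of \cite{FS24,NN26} instead follow a Lyapunov function along sample paths. Since $U$ need not have bounded second moments, the closest one is the criterion of \cite{NN26} for quadratic variations that are not linearly bounded. Its proof cuts time into blocks at stopping times and uses an $L^p$ law of large numbers for martingales. It yields some positive rate of extinction from points near the boundary, so exact rates and arbitrary initial points require further arguments. Convergence in law is a separate question again, as Bena\"im, Hahn and Tough \cite{BHT26} explain. Our change of measure gives all these conclusions together, without pathwise tightness estimates. It does use the nondegeneracy of the noise, which those general theories do not require.

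For coexistence we keep the Lyapunov function of \cite{HHNN}, which comes from Bena\"im, Bourquin and Nguyen \cite{BBN22}, and their appeal to \cite{JR02}. The saving is in the drift inequality. The usual compactness argument \cite{SBA11,HN18,B18} turns out to work for all boundary initial points at once, bounded or not. This removes the second time scale, the stopping time and the case analysis of \cite[Section 4]{HHNN}. The arguments of Section \ref{s:basic} are standard, and versions of them appear in \cite{SBA11,HN18,HHNN}.

\section{Proofs of Theorem \ref{thm1} and Proposition \ref{prop1}}\label{s:basic}

\begin{proof}[Proof of Theorem \ref{thm1}]
Extend $F_i$ to $\R^2$ as $F_i(|u|,|v|)$. The coefficients of \eqref{main} are then locally Lipschitz, so there is a unique solution up to an explosion time. Each equation can be read as a linear equation in its own variable with locally bounded adapted coefficients. Those for $Y$ and $Z$ are homogeneous, and the one for $X$ has source term $\Lambda+\alpha_4Y+\alpha_5Z$. Variation of constants gives the claims about signs.

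The interaction terms cancel in $\op U=\Lambda-\alpha_1x-(\alpha_2-\alpha_4)y-(\alpha_3-\alpha_5)z$. Hence $|\op U|\le CU$ and, for $q\ge1$,
\begin{equation}\label{LU}
\op U^q\le q(\Lambda+\alpha_*)U^{q-1}-q\Big(\alpha_*-\frac{q-1}2\sigma_*^2\Big)U^q.
\end{equation}
In particular $\op U^2\le CU^2$, so there is no explosion and $P_tU^2\le e^{Ct}U^2$. For $q<q_*$ the right side of \eqref{LU} is at most $C-\kappa U^q$ for some $\kappa>0$. It\^o's formula for $e^{\kappa t}U^q(\BS(t))$, localization and Fatou's lemma then give \eqref{mom}. The Markov property and the continuity in $\bs$ hold for any nonexplosive equation with locally Lipschitz coefficients.
\end{proof}

By the second moment bound, the local martingale part of $U(\BS(t))$ is a martingale. Since $\op U\ge-CU$, it follows that
\begin{equation}\label{dynkin}
P_tU=U+\int_0^tP_r\op U\,dr\qquad\text{and}\qquad P_tU\ge e^{-Ct}U.
\end{equation}
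Introduce the logarithmic growth rates
\begin{gather*}
f_1(\bs)=\frac{\Lambda+\alpha_4y+\alpha_5z}{x}-F_1(x,y)y-\beta_1,\\
f_2(\bs)=F_1(x,y)x-F_2(y,z)z-\beta_2,\qquad f_3(\bs)=F_2(y,z)y-\beta_3.
\end{gather*}
They satisfy $f_1\ge-CU$ and $|f_2|+|f_3|\le CU$. For $x>0$, the system \eqref{main} is equivalent to
\begin{equation}\label{log}
S_i(t)=s_i\exp\Big(\int_0^tf_i(\BS(r))\,dr+\sigma_iW_i(t)\Big),\qquad i=1,2,3,
\end{equation}
and the formulas for $i=2,3$ also hold when $x=0$. Since $f_2$ may be discontinuous at $y=0$, we shall also use the continuous function
\[
\underline f_2(\bs)=F_1(x,y)x-Lz-\beta_2.
\]
It satisfies $|\underline f_2|\le CU$ and $\underline f_2\le f_2$, with equality when $z=0$.

For $k=1,2,3$, the set $E_k=(0,\infty)^k\times\{0\}^{3-k}$ is invariant. In logarithmic coordinates, the process on $E_k$ is a nonexplosive diffusion in $\R^k$ with locally Lipschitz drift and constant invertible diffusion matrix. Every such diffusion has the following classical properties, which come from Girsanov's theorem, Doob's theorem and the ergodic theorem; see \cite[Chapters 3--4]{K12} and \cite{KS15}.
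\begin{itemize}
\item[(D1)] For $t>0$, $P_t$ maps bounded Borel functions on $E_k$ to continuous ones, and $P_t(\bs,\cdot)$ is equivalent to Lebesgue measure on $E_k$ for each $\bs\in E_k$.
\item[(D2)] There is at most one invariant probability measure $\nu_k$ on $E_k$. If it exists, it is equivalent to Lebesgue measure, and for every $\bs\in E_k$ we have $\|P_t(\bs,\cdot)-\nu_k\|_{TV}\to0$ and, $\PP_\bs$-almost surely, $\Pi_t\to\nu_k$ weakly. Also $\Pi_t(\varphi)\to\nu_k(\varphi)\in(-\infty,\infty]$ almost surely for each continuous $\varphi$ on $E_k$ with $\nu_k(\varphi^-)<\infty$.
\end{itemize}

Let $\pi_t^\bs=\frac1t\int_0^tP_r(\bs,\cdot)\,dr$ be the mean occupation measure. We use the Krylov--Bogolyubov argument in the following form.
\begin{itemize}
\item[(KB)] If $t_n\to\infty$ and $\sup_n\pi_{t_n}^{\bs_n}(U)<\infty$, then $(\pi_{t_n}^{\bs_n})$ is tight on $\R^3_+$ and its limit points are invariant.
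\end{itemize}
Indeed, $U$ has compact sublevel sets, $P_r$ preserves bounded continuous functions, and we have $|\pi_t^\bs(P_r\varphi-\varphi)|\le2r\|\varphi\|_\infty/t$ for every $\bs$. By \eqref{mom}, (KB) applies whenever the initial point is fixed.

\begin{lm}\label{lm:inv}
Every invariant probability measure $\nu$ on $\R^3_+$ is a convex combination of those $\nu_k$ that exist, and satisfies $\nu(U)<\infty$ and $\nu(\op U)=0$. If $\nu_k$ exists, then $\nu_k(f_i)=0$ for $i\le k$.
\end{lm}

\begin{proof}
The set $\{x=0\}$ is $\nu$-null because $X(t)>0$. The invariant set $\{y=0,z>0\}$ is $\nu$-null because $Z(t)=ze^{-\beta_3t+\sigma_3W_3(t)}\to0$ there. What remains is the disjoint union of the invariant sets $E_1,E_2,E_3$, which gives the decomposition.

By \eqref{mom} and Jensen's inequality, $\nu(U\wedge n)\le\nu\big((e^{-\kappa t}U+C)\wedge n\big)$. Letting $t\to\infty$ and then $n\to\infty$ gives $\nu(U)\le C$. Integrating \eqref{dynkin} against $\nu$ gives $\nu(\op U)=0$.

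Finally, start the process with law $\nu_k$ and let $i\le k$. By \eqref{log} and (D2), $t^{-1}\ln S_i(t)\to\nu_k(f_i)$ almost surely. The law of $\ln S_i(t)$ does not depend on $t$, so the limit is $0$.
\end{proof}

For $\bs\in E_1$, any limit point of $\pi_t^\bs$ is invariant and carried by the closed set $\{y=z=0\}$, hence by $E_1$. Thus $\nu_1=\mu_1\otimes\delta_0\otimes\delta_0$ exists, and $\nu_1(f_2)=\lambda_1$, $\nu_1(f_3)=-\beta_3$.

\begin{lm}\label{lm:Y}
Let $\lambda_1>0$ and $\bs\in E_2\cup E_3$. If $\nu$ is a limit point of $\pi_t^\bs$ as $t\to\infty$ and $\nu(E_3)=0$, then $\nu(E_2)=1$.
\end{lm}

\begin{proof}
By \eqref{log},
\[
t\,\pi_t^\bs(\underline f_2)\le\E_\bs\ln Y(t)-\ln y\le P_tU(\bs)-\ln y,
\]
which is bounded in $t$. By \eqref{mom} with some $q>1$, $\underline f_2$ is uniformly integrable with respect to $(\pi_t^\bs)$. Hence $\nu(\underline f_2)\le0$. On the other hand, $\nu(\underline f_2)=\nu(E_1)\lambda_1$ by Lemma \ref{lm:inv}. So $\nu(E_1)=0$.
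\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Take $\bs\in E_2$. By (KB), $\pi_t^\bs$ has an invariant limit point, which is carried by the closed set $\{z=0\}$. By Lemma \ref{lm:Y} it is carried by $E_2$. Uniqueness is part of (D2).
\end{proof}

Thus, when $\lambda_1>0$, we have $\nu_2=\mu_{12}\otimes\delta_0$ and $\nu_2(f_3)=\lambda_2$.

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{s:ext}

We prove the two theorems together. Put $k=1$ if $\lambda_1<0$, and $k=2$ if $\lambda_1>0>\lambda_2$. In both cases
\begin{equation}\label{signs}
\nu_k(f_i)=0\quad(i\le k),\qquad\nu_k(f_i)<0\quad(i>k).
\end{equation}
Let $p$ be the projection that sets the last $3-k$ coordinates to zero, and define $h=(h_1,h_2,h_3)$ by $h_i=(f_i-f_i\circ p)/\sigma_i$. By Assumption \ref{asp},
\begin{equation}\label{h}
|h(\bs)|\le C(1+1/x)\,|\bs-p\bs|.
\end{equation}

Let $k<j\le3$. For a continuous path $\omega$ in $E_j$, set $I(\omega)=\int_0^\infty|h(\omega(t))|^2dt$. Let $A$ be the set of such paths for which
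\[
\frac1t\int_0^t\delta_{\omega(r)}\,dr\to\nu_k\ \text{ weakly on }\R^3_+
\qquad\text{and}\qquad
\frac{\ln\omega_i(t)}t\to\nu_k(f_i)\quad(i\le j).
\]
The almost sure statements of both theorems follow once we show that $u(\bs):=\PP_\bs(A)$ equals $1$ on $E_3$. Since $A$ is invariant under time shifts, the Markov property gives
\begin{equation}\label{harm}
\PP_\bs(A\mid\F_t)=u(\BS(t)),\qquad u=P_tu.
\end{equation}

We now define the auxiliary process. For $\bs\in E_j$, let $\BS^\bb$ be the solution of \eqref{main} started at $\bb=p\bs\in E_k$, and put
\begin{equation}\label{aux}
\bar S_i(t)=s_iR_i(t),\qquad R_i(t)=\exp\Big(\int_0^tf_i(\BS^\bb(r))\,dr+\sigma_iW_i(t)\Big),\qquad i=1,2,3.
\end{equation}
Then $p\bar\BS=\BS^\bb$, so $\bar\BS$ solves \eqref{log} with $f_i\circ p$ in place of $f_i$. Denote its law by $\Q_\bs$. Both equations have global strong solutions and locally Lipschitz coefficients on $E_j$, so both have pathwise uniqueness up to any stopping time. The first lemma compares their laws.

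\begin{lm}\label{lm:gir}
If $B\subset\{I<n\}$ is a measurable set of paths, then
\[
\Q_\bs(B)^2\le e^n\,\PP_\bs(B)\qquad\text{and}\qquad\PP_\bs(B)^2\le e^n\,\Q_\bs(B).
\]
\end{lm}

\begin{proof}
Let $\tau=\inf\{t:\int_0^t|h(\bar\BS)|^2dr\ge n\}$ and
\[
D=\exp\Big(\int_0^\tau h(\bar\BS)\cdot dW-\frac12\int_0^\tau|h(\bar\BS)|^2dr\Big).
\]
The last integral is at most $n$. Novikov's criterion, applied to $h$ and to $-h$, therefore gives $\E D=1$ and $\E D^{-1}\le e^n$. Under the probability $D\cdot\PP$, the process $W'(t)=W(t)-\int_0^{t\wedge\tau}h(\bar\BS)\,dr$ is a Brownian motion, so the solution $\BS'$ of \eqref{log} driven by $W'$ has law $\PP_\bs$. By the definition of $h$, $\bar\BS$ solves the same equation as $\BS'$ up to time $\tau$, and so they agree up to that time. On $\{\bar\BS\in B\}$ we have $\tau=\infty$, hence $\BS'=\bar\BS\in B$. By the Cauchy--Schwarz inequality,
\[
\Q_\bs(B)^2\le\E\big[D^{-1}\big]\,\E\big[D\1_{\{\bar\BS\in B\}}\big]\le e^n\,\PP_\bs(B).
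\]
For the second inequality, exchange the two equations and replace $h$ by $-h$.
\end{proof}

The second lemma gives a fixed chance of extinction near each point of $E_k$.

\begin{lm}\label{lm:local}
For every $\bb\in E_k$ there is $\delta(\bb)>0$ such that $u(\bs)\ge1/3$ whenever $\bs\in E_j$, $j>k$, $p\bs=\bb$ and $|\bs-\bb|<\delta(\bb)$.
\end{lm}

\begin{proof}
By (D2), almost surely $t^{-1}\ln R_i(t)\to\nu_k(f_i)$ for each $i$, and the occupation measures of $\BS^\bb$ converge to $\nu_k$. By \eqref{signs}, $R_i$ decays exponentially for $i>k$. Hence $\bar\BS(t)-\BS^\bb(t)\to0$ and $\Q_\bs(A)=1$. By \eqref{h},
\[
I(\bar\BS)\le|\bs-\bb|^2J,\qquad J:=C\int_0^\infty\Big(1+\frac1{b_1R_1(t)}\Big)^2\sum_{i>k}R_i(t)^2\,dt.
\]
The variable $J$ depends on $\bs$ only through $\bb$, and it is almost surely finite because $t^{-1}\ln R_1(t)\to0$. Lemma \ref{lm:gir} with $B=A\cap\{I<1\}$ gives
\[
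u(\bs)\ge e^{-1}\,\PP\big(J<|\bs-\bb|^{-2}\big)^2.
\]
The right side tends to $e^{-1}>1/3$ as $|\bs-\bb|\to0$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm2} and \ref{thm3}]
\emph{Step 1: $\pi_t^\bs\to\nu_k$ weakly for every $\bs\in E_3$.}
If $\nu_j$ existed for some $j>k$, then $\Pi_t\to\nu_j\ne\nu_k$ almost surely from every point of $E_j$, by (D2). This would force $u=0$ on $E_j$, contrary to Lemma \ref{lm:local}. So there is no such $\nu_j$. By (KB), $(\pi_t^\bs)$ is tight and its limit points are invariant. They all equal $\nu_k$, by Lemma \ref{lm:inv} if $k=1$ and by Lemma \ref{lm:Y} if $k=2$.

\emph{Step 2: $\inf_{E_3}u>0$.}
By \eqref{harm} and (D1), $u$ is continuous on $E_3$. The sets
\[
\Gamma_m=\big\{\bb\in E_k:\ u(\bb+\bw)\ge\tfrac13\ \text{ for all }\bw\in\{0\}^k\times(0,\tfrac1m)^{3-k}\big\},\qquad m=1,2,\dots,
\]
are therefore closed in $E_k$, and they cover $E_k$ by Lemma \ref{lm:local}. By Baire's theorem, some $\Gamma_m$ contains a nonempty open subset $O$ of $E_k$. The set
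\[
N=\{\bs\in\R^3_+:\ p\bs\in O,\ |\bs-p\bs|<1/m\}
\]
is open in $\R^3_+$, and $u\ge1/3$ on $N\cap E_3$. For $\bs\in E_3$, the measure $\pi_t^\bs$ is carried by $E_3$. So \eqref{harm}, Step 1, the portmanteau theorem and (D2) give
\[
u(\bs)=\lim_{t\to\infty}\pi_t^\bs(u)\ge\frac13\liminf_{t\to\infty}\pi_t^\bs(N)\ge\frac13\nu_k(O)>0.
\]

\emph{Step 3: $u=1$ on $E_3$.}
By \eqref{harm} and L\'evy's zero-one law, $u(\BS(t))\to\1_A$ almost surely. By Step 2 the limit cannot be $0$. Hence $\PP_\bs(A)=1$, which proves all the almost sure statements.

\emph{Step 4: convergence in total variation.}
Let $\bs\in E_3$. By \eqref{signs} and \eqref{h}, $A\subset\{I<\infty\}$, so $\PP_\bs(I<\infty)=1$. The second inequality of Lemma \ref{lm:gir} now shows that $\PP_\bs\ll\Q_\bs$. Let $\rho$ be the density, and let $\rho_m$ be its $\Q_\bs$-conditional expectation given the path up to time $m$. The Markov property of $p\bar\BS=\BS^\bb$ gives, for $t>m$,
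\[
\big\|\PP_\bs(p\BS(t)\in\cdot)-\nu_k\big\|_{TV}
\le\int|\rho-\rho_m|\,d\Q_\bs+\int\rho_m\,\big\|P_{t-m}(p\omega(m),\cdot)-\nu_k\big\|_{TV}\,\Q_\bs(d\omega).
\]
As $t\to\infty$, the last term vanishes by (D2) and dominated convergence. The first term on the right vanishes as $m\to\infty$ by martingale convergence.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{s:pers}

Assume $\lambda_1,\lambda_2>0$. Split $\R^3_+$ into the invariant sets $M_0=\{yz=0\}$ and $M_+=[0,\infty)\times(0,\infty)^2$. Fix $\gamma\in(0,1)$ with $\gamma\beta_3<\lambda_1$, and define
\[
V=KU-\ln y-\gamma\ln z\quad\text{on }M_+,\qquad g=K\op U-\underline f_2-\gamma f_3\quad\text{on }\R^3_+.
\]
By \eqref{LU} with $q=1$, we can choose $K\ge2$ so large that
\begin{equation}\label{g}
g\le C-U.
\end{equation}
Then $V\ge U$, the sublevel sets of $V$ are compact subsets of $M_+$, and $g$ is continuous. By Lemma \ref{lm:inv}, $\nu_1(g)=-\lambda_1+\gamma\beta_3$ and $\nu_2(g)=-\gamma\lambda_2$, and hence
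\begin{equation}\label{neg}
\nu(g)<0\quad\text{for every invariant probability measure $\nu$ carried by }M_0.
\end{equation}
We first turn this averaged inequality into a drift inequality for $V$.

\begin{lm}\label{lm:drift}
There are $T,\eps>0$ and a compact set $\K\subset M_+$ such that $P_TV\le V-\eps U$ on $M_+\setminus\K$.
\end{lm}

\begin{proof}
Put $G_t(\bs)=t\,\pi_t^\bs(g)$. By \eqref{dynkin} and \eqref{log}, $P_tV-V\le G_t$ on $M_+$. The function $G_t$ is upper semicontinuous on $\R^3_+$, as the decreasing limit of the continuous functions $\bs\mapsto t\,\pi_t^\bs(g\vee(-n))$.

We claim that $G_T<0$ on all of $M_0$ for some $T$. If not, there are $\bs_n\in M_0$ with $\pi_n^{\bs_n}(g)\ge0$ for $n=1,2,\dots$. By \eqref{g}, this inequality itself gives $\pi_n^{\bs_n}(U)\le C$, whether or not $(\bs_n)$ is bounded. By (KB), a subsequence converges to an invariant $\nu$ carried by the closed set $M_0$. Since $g$ is continuous and bounded above, $\nu(g)\ge0$. This contradicts \eqref{neg}.

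Fix such a $T$. By \eqref{g} and the lower bound in \eqref{dynkin}, $G_T\le CT-cU$. So for $0<\eps<c$, the sets
\[
\K_\eps=\{\bs\in\R^3_+:G_T(\bs)\ge-\eps U(\bs)\}
\]
are compact. As $\eps\downarrow0$ they decrease to $\{G_T\ge0\}$, which does not meet the closed set $M_0$. Hence some $\K_\eps$ does not meet $M_0$, and we take it as $\K$.
\end{proof}

Next we pass from $V$ to its powers. From now on, constants may depend on $T$ and $q$.

\begin{prop}\label{prop:drift}
Let $1<q<q_*$. For a suitable constant $K'>0$, the function $H=V^q+K'U^q$ satisfies
\begin{equation}\label{H}
P_TH\le H-cH^{1-1/q}+C\qquad\text{on }M_+.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{log}, the increment $\Delta=V(\BS(T))-V(\bs)$ equals
\[
K\big(U(\BS(T))-U(\bs)\big)-\int_0^T(f_2+\gamma f_3)(\BS(r))\,dr-\sigma_2W_2(T)-\gamma\sigma_3W_3(T).
\]
Hence $\E_\bs|\Delta|^q\le CU^q(\bs)$ by \eqref{mom}. In particular, we can fix $\eta>0$ such that $\eta\,\E_\bs|\Delta|\le(q-1)\eps U(\bs)$ for all $\bs\in M_+$. There is a constant $C_\eta$ with
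\[
|a+v|^q\le a^q+a^{q-1}\big(qv+\eta|v|\big)+C_\eta|v|^q,\qquad a>0,\ v\in\R.
\]
Indeed, by homogeneity we may take $a=1$. The inequality then holds for small $|v|$ by differentiability, and for all other $v$ if $C_\eta$ is large. Taking $a=V(\bs)$ and $v=\Delta$, we get
\[
P_TV^q\le V^q+V^{q-1}\big(q\,\E_\bs\Delta+\eta\,\E_\bs|\Delta|\big)+CU^q.
\]
Outside $\K$, the expression in parentheses is at most $-\eps U\le-\eps$, by Lemma \ref{lm:drift}. On $\K$, both it and $V$ are bounded. So for some $C_1>0$,
\[
P_TV^q\le V^q-\eps V^{q-1}+C_1U^q\qquad\text{on }M_+.
\]
Set $K'=C_1/(1-e^{-\kappa T})$. Adding $K'$ times \eqref{mom} gives $P_TH\le H-\eps V^{q-1}+C$. Since $H\le(1+K')V^q$, this proves \eqref{H}.
\end{proof}

We finish with two general facts about a $\psi$-irreducible Markov kernel $P$.
\begin{itemize}
\item[(M1)] If $P$ is Feller on a locally compact separable metric space and the support of $\psi$ has nonempty interior, then compact sets are petite \cite[Proposition 6.2.8]{MT09}.
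\item[(M2)] Suppose that $P$ is aperiodic and $PH\le H-cH^{1-1/q}+C\1_B$, where $1\le H<\infty$, $q>1$, $c>0$ and $B$ is petite. Then $P$ has a unique invariant probability measure $\mu$, and $n^{q-1}\|P^n(\bs,\cdot)-\mu\|_{TV}\to0$ for every $\bs$ \cite[Theorem 3.6]{JR02}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm4}]
It suffices to treat $1<q<q_*$. For $\bs\in M_+$ we have $\BS(T/2)\in E_3$, so $P_T(\bs,\cdot)$ is equivalent to Lebesgue measure by (D1). Thus $P_T$ is Lebesgue-irreducible and aperiodic on $M_+$, and it is Feller by Theorem \ref{thm1}. For large $R$, \eqref{H} gives
\[
P_TH\le H-\tfrac c2H^{1-1/q}+C\1_{\{H\le R\}}.
\]
The set $\{H\le R\}$ is compact in $M_+$, hence petite by (M1). By (M2), $P_T$ has a unique invariant probability measure $\mu^\circ$ on $M_+$, and
\[
n^{q-1}\|P_{nT}(\bs,\cdot)-\mu^\circ\|_{TV}\to0,\qquad\bs\in M_+.
\]
Each $\mu^\circ P_t$ is also $P_T$-invariant, so it equals $\mu^\circ$. Therefore $\mu^\circ$ is invariant for $\BS$. It is carried by $E_3$, where it is unique by (D2). Finally, $\|P_t(\bs,\cdot)-\mu^\circ\|_{TV}$ is nonincreasing in $t$, so the rate along the times $nT$ extends to all $t\to\infty$.
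\end{proof}

\begin{thebibliography}{HHNN23}

\bibitem[Ben18]{B18} M. Bena\"im, \emph{Stochastic persistence}, arXiv:1806.08450 (2018).

\bibitem[BBN22]{BBN22} M. Bena\"im, A. Bourquin and D. H. Nguyen, \emph{Stochastic persistence in degenerate stochastic Lotka--Volterra food chains}, Discrete Contin. Dyn. Syst. Ser. B \textbf{27} (2022); arXiv:2012.01215.

\bibitem[BHT26]{BHT26} M. Bena\"im, L. Hahn and O. Tough, \emph{Stochastic extinction: convergence in distribution}, arXiv:2611.34034 (2026).

\bibitem[EMS01]{EMS01} W. E, J. C. Mattingly and Ya. Sinai, \emph{Gibbsian dynamics and ergodicity for the stochastically forced Navier--Stokes equation}, Comm. Math. Phys. \textbf{224} (2001), 83--106.

\bibitem[FS24]{FS24} J. F\"oldes and D. Stacy, \emph{Stochastic extinction, an average Lyapunov function approach}, arXiv:2407.19606 (2024).

\bibitem[HHNN23]{HHNN} A. Hening, N. T. Hieu, D. H. Nguyen and N. N. Nguyen, \emph{Stochastic nutrient-plankton models}, arXiv:2303.07534 (2023).

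\bibitem[HN18]{HN18} A. Hening and D. H. Nguyen, \emph{Coexistence and extinction for stochastic Kolmogorov systems}, Ann. Appl. Probab. \textbf{28} (2018), 1893--1942.

\bibitem[JR02]{JR02} S. F. Jarner and G. O. Roberts, \emph{Polynomial convergence rates of Markov chains}, Ann. Appl. Probab. \textbf{12} (2002), 224--247.

\bibitem[Kha12]{K12} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem[KS15]{KS15} A. Kulik and M. Scheutzow, \emph{A coupling approach to Doob's theorem}, Rend. Lincei Mat. Appl. \textbf{26} (2015), 83--92.

\bibitem[MT09]{MT09} S. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.

\bibitem[NN26]{NN26} N. N. Nguyen and D. H. Nguyen, \emph{Stochastic extinction with relaxed boundedness conditions}, arXiv:2604.20435 (2026).

\bibitem[Rua93]{R93} S. Ruan, \emph{Persistence and coexistence in zooplankton-phytoplankton-nutrient models with instantaneous nutrient recycling}, J. Math. Biol. \textbf{31} (1993), 633--654.

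\bibitem[SBA11]{SBA11} S. J. Schreiber, M. Bena\"im and K. A. S. Atchad\'e, \emph{Persistence in fluctuating environments}, J. Math. Biol. \textbf{62} (2011), 655--683.

\bibitem[YYZ19]{YYZ19} X. Yu, S. Yuan and T. Zhang, \emph{Asymptotic properties of stochastic nutrient-plankton food chain models with nutrient recycling}, Nonlinear Anal. Hybrid Syst. \textbf{34} (2019), 209--225.

\end{thebibliography}
\end{document}
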